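\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\newtheorem{thm}{Theorem}
\newtheorem*{main}{Main Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\resit}{r\acute{e}sit}
\newcommand{\K}{\mathbb{K}}
\newcommand{\OK}{\mathcal{O}_{\K}}
\newcommand{\mK}{\mathfrak{m}_{\K}}

\title{Fatou coordinates and wildly ramified power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Nordqvist and Rivera-Letelier proved that, in odd characteristic~$p$, a power series with a multiple fixed point of multiplicity at most~$p$ has the least possible lower ramification numbers exactly when its iterative residue is nonzero.
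  We give a short and self-contained proof of this theorem, by letting the iterates act on the polar part of a Fatou coordinate.
  The proof needs neither normal forms nor the theorems of Sen and of Laubie and Sa{\"{\i}}ne.
  It also gives the first significant coefficient of every iterate of order a power of~$p$, and with it the lower bound of Nordqvist and Rivera-Letelier for the norm of periodic points.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(z) = z + az^{q+1} + \cdots$ be a holomorphic germ, with $q \ge 1$ and $a \neq 0$.
A \emph{Fatou coordinate} of~$f$ is a solution~$\Phi$ of the Abel equation $\Phi \circ f = \Phi + 1$.
This equation has a formal solution of the form
\begin{equation}
  \label{eq:complex}
  \Phi(z) = F(z) + \rho \log z + (\text{a power series in~$z$}),
\end{equation}
where~$F$ is a polynomial of degree~$q$ in~$1/z$, and~$\rho$ is {\'E}calle's iterative residue of~$f$.
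See, \emph{e.g.}, \cite{Eca75}, \cite[\S\S10, 12]{Mil06}, and~\cite[\S3]{KMRR} for background.

In characteristic $p > q$ there is no logarithm, but~$F$ and~$\rho$ still make sense, and~$\rho$ measures the failure of~$F$ to solve the Abel equation.
We use this observation to give a new proof of the characterization of $q$-ramified power series due to Nordqvist and Rivera-Letelier~\cite{NRL20} (Theorem~\ref{thm:ramification} in~\S\ref{ss:ramification}).
Their lower bound for the norm of periodic points follows by a known argument (Theorem~\ref{thm:bound} in~\S\ref{ss:bound}).
Both theorems are theirs; the contribution of this paper is the proof of the first.

\subsection{Wildly ramified power series}
\label{ss:ramification}
Throughout the paper, $p$ is an odd prime number and~$\K$ is an arbitrary field of characteristic~$p$.
We write~$\ord$ for the $z$-adic valuation on~$\K((z))$, with $\ord(0) = +\infty$, and~$O(z^m)$ for a series of order at least~$m$.
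Dots at the end of an expansion stand for terms of degree higher than that of the last displayed term.
\emph{The coefficient of that last term is allowed to be zero.}

A power series~$f$ in~$\K[[z]]$ is \emph{wildly ramified} if $f(0) = 0$ and $f'(0) = 1$.
Writing~$f^m$ for its $m$-th iterate, its \emph{multiplicity} and its \emph{lower ramification numbers} are
\[
  \mult(f) \coloneqq \ord(f(z) - z)
  \quad \text{and} \quad
  i_n(f) \coloneqq \mult(f^{p^n}) - 1, \quad n \ge 0.
\]
The series~$f$ is called \emph{$q$-ramified} if $i_n(f) = q(1 + p + \cdots + p^n)$ for all $n \ge 0$.
When $f(z) \neq z$, the \emph{residue fixed point index}~$\ind(f)$ is the coefficient of~$z^{-1}$ in $1/(z - f(z))$, and the \emph{iterative residue} is
\[
  \resit(f) \coloneqq \tfrac{1}{2} \mult(f) - \ind(f).
\]

\begin{thm}[Nordqvist and Rivera-Letelier]
  \label{thm:ramification}
  Let~$q$ be an integer with $1 \le q \le p - 1$, and let~$f$ in~$\K[[z]]$ be given by
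  \begin{equation}
    \label{eq:f}
    f(z) = z(1 + az^q + \cdots), \quad a \neq 0.
  \end{equation}
  Then~$f$ is $q$-ramified precisely when $\resit(f) \neq 0$.
  In fact, for every $n \ge 0$,
  \begin{equation}
    \label{eq:iterates}
    f^{p^n}(z) = z \left( 1 + \delta_n z^{q(1 + p + \cdots + p^n)} + \cdots \right),
    \text{ where }
    \delta_n \coloneqq a \left( a^p \resit(f) \right)^{\frac{p^n - 1}{p - 1}}.
  \end{equation}
\end{thm}

The first assertion is~\cite[Theorem~2]{NRL20}.
The coefficient~$\delta_n$ is computed in~\cite[Proposition~6]{NRL20} for series in normal form, together with a further coefficient that we neither need nor compute.
Observe that~\eqref{eq:iterates} contains the inequality $i_n(f) \ge q(1 + p + \cdots + p^n)$, which is deduced in~\cite{NRL20} from a theorem of Sen~\cite{Sen69}.

The case $q = 1$ of the criterion goes back to Rivera-Letelier~\cite[\emph{Exemple}~3.19]{RL03} and to Lindahl and Rivera-Letelier~\cite[Theorem~E]{LRL16a}, and the case $q = 2$ to Nordqvist~\cite{Nor17}.
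Kallal and Kirkpatrick~\cite{KK21} independently treated the case $q^2 < p$, by solving a system of $q + 1$ recurrences.
For the full range of~$q$, the proofs we know of are the two in~\cite{NRL20}.
Both first show that the index is invariant under coordinate changes, and put~$f$ in a normal form.
The shorter one then finds~$f^p$ to the required order by solving two coupled recurrences in characteristic zero, and appeals to a theorem of Laubie and Sa{\"{\i}}ne~\cite{LS98} for the higher iterates.
The other avoids that theorem by carrying two coefficients of each iterate through an induction, which requires solving two systems of three recurrences.
The proof below works in the given coordinate, carries a single coefficient, and treats all the iterates alike.
The only product to be evaluated is $(p - 1)!$.

\subsection{Periodic points of wildly ramified power series}
\label{ss:bound}
When~$\K$ is endowed with an ultrametric norm~$|\cdot|$, we write~$\OK$ and~$\mK$ for its closed and its open unit disk.

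\begin{thm}[Nordqvist and Rivera-Letelier]
  \label{thm:bound}
  Suppose that~$\K$ is ultrametric, and that the series~$f$ in Theorem~\ref{thm:ramification} has coefficients in~$\OK$.
  Let $\zeta \neq 0$ be a periodic point of~$f$ in~$\OK$.
  Then $|\zeta| \ge |a|$ if~$\zeta$ is fixed, and otherwise
  \[
    |\zeta| \ge |a| \cdot |\resit(f)|^{\frac{1}{p}}.
  \]
\end{thm}

This is~\cite[Theorem~3]{NRL20}; see~\cite{LRL16b} and~\cite{LN18} for the earlier cases $q = 1$ and $q = 2$.
In~\cite{NRL20} it rests on the longer of the two proofs described above, because it needs the value of~$\delta_n$.

\subsection{Strategy and organization}
As in~\cite{RL03,LRL16a} and the later papers cited above, we use the difference operator $\Delta_g u = u \circ g - u$ and the identity $\Delta_{g^p} = \Delta_g^p$.
In those papers~$\Delta_g^p$ is applied to~$z$.
The leading coefficient then vanishes part of the way through, so that higher order terms have to be followed.
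We apply~$\Delta_g^p$ to the polar part~$F$ of~\eqref{eq:complex} instead.

The motivation is the following.
Over the complex numbers, a germ~$g$ that is tangent to the identity and commutes with~$f$ acts on~$\Phi$ as a translation.
So, to first order, $\Delta_g F$ is a constant minus $\rho \log(g(z)/z)$.
We show that in characteristic~$p$ the same holds for the iterates $g = f^{p^n}$, with the constant replaced by a series in~$z^p$.
Under the remaining $p - 1$ applications of~$\Delta_g$, the series in~$z^p$ becomes negligible, while the leading coefficient of the other term is multiplied by a nonzero factor each time.

In~\S\ref{s:fatou} we record two estimates for~$\Delta_g$ and construct~$F$.
Theorem~\ref{thm:ramification} is proved in~\S\ref{s:ramified}, and Theorem~\ref{thm:bound} in~\S\ref{s:periodic}.
In~\S\ref{s:further} we work out an example, and show that the same argument gives results of Nordqvist~\cite{Nor21} for $q > p$.

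\section{The truncated Fatou coordinate}
\label{s:fatou}
This section contains the two ingredients of the proof of Theorem~\ref{thm:ramification}.
Both come from the binomial formula.

\subsection{Difference operators}
For a wildly ramified power series~$g$, define a $\K$-linear operator on~$\K((z))$ by
\[
  \Delta_g u \coloneqq u \circ g - u.
\]
It can be applied to a Laurent series term by term.
If~$f$ and~$g$ commute under composition, then~$\Delta_f$ and~$\Delta_g$ commute.
Moreover, the identity $(T - 1)^p = T^p - 1$ for the operator $T \colon u \mapsto u \circ g$ reads
\begin{equation}
  \label{eq:frobenius}
  \Delta_g^p = \Delta_{g^p}.
\end{equation}
Estimates of the following kind are standard, and go back at least to~\cite{Sen69}.

\begin{lemma}
  \label{l:difference}
  Let $g(z) = z(1 + bz^i + \cdots)$ with $i \ge 1$, and let~$u$ be in~$\K((z))$.
  \begin{enumerate}
  \item
    If $u = cz^m + \cdots$, then $\Delta_g u = mbc \, z^{m + i} + \cdots$.
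    In particular, if~$u$ is zero or its order is not divisible by~$p$, then
    \begin{equation}
      \label{eq:exact}
      \ord(\Delta_g u) = \ord(u) + i_0(g).
    \end{equation}
  \item
    If~$u$ is in~$\K((z^p))$, then so is~$\Delta_g u$, and $\ord(\Delta_g u) \ge \ord(u) + pi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For every integer~$k$,
  \[
    \Delta_g z^k = z^k \left( (1 + bz^i + \cdots)^k - 1 \right) = kb \, z^{k + i} + \cdots,
  \]
  which gives the first formula.
  Taking $m = \ord(u)$ and $i = i_0(g)$ in it gives~\eqref{eq:exact}, unless $u = 0$ or $g(z) = z$, in which case both sides of~\eqref{eq:exact} are infinite.
  For~(2), note that $\Delta_g z^{pk} = (\Delta_g z^k)^p$ is a series in~$z^p$ of order at least $pk + pi$.
\end{proof}

\subsection{The Abel equation}
The next proposition is where the iterative residue enters, and it is the only step that needs $q < p$.

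\begin{prop}
  \label{p:fatou}
  Let~$f$ be as in Theorem~\ref{thm:ramification}, and put $\rho \coloneqq \resit(f)$.
  Then there is~$F$ in~$\K((z))$ such that
  \[
    F = - \frac{1}{qa} z^{-q} + \cdots
    \quad \text{and} \quad
    \Delta_f F = 1 - a \rho z^q + \cdots.
  \]
\end{prop}

\begin{proof}
  Put $h \coloneqq f(z) - z = az^{q + 1} + \cdots$.
  For every integer~$m$,
  \[
    \Delta_f z^m = (z + h)^m - z^m = m z^{m - 1} h + \binom{m}{2} a^2 z^{m + 2q} + O(z^{m + 2q + 1}).
  \]
  Since $\binom{-q}{2} = \frac{q(q + 1)}{2}$, every Laurent series $F = - \frac{1}{qa} z^{-q} + \cdots$ satisfies
  \begin{equation}
    \label{eq:taylor}
    \Delta_f F = hF' - \frac{q + 1}{2} a z^q + O(z^{q + 1}).
  \end{equation}
  Now expand
  \begin{equation}
    \label{eq:expansion}
    \frac{1}{h} = \sum_{m = -q}^{+\infty} c_m z^{m - 1},
    \quad \text{so that }
    c_{-q} = \frac{1}{a}
    \text{ and }
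    c_0 = - \ind(f).
  \end{equation}
  As $q < p$, we may take $F \coloneqq \sum_{m = -q}^{-1} \frac{c_m}{m} z^m$.
  Then
  \[
    hF' = 1 - h \sum_{m = 0}^{+\infty} c_m z^{m - 1} = 1 + a \ind(f) z^q + \cdots,
  \]
  and~\eqref{eq:taylor} gives $\Delta_f F = 1 - a \rho z^q + \cdots$.
\end{proof}

\section{$q$-Ramified power series}
\label{s:ramified}
Theorem~\ref{thm:ramification} comes from repeated use of the following statement.
We deduce the theorem in~\S\ref{ss:proof-ramification}, and prove the statement in~\S\ref{ss:proof-main}.

\begin{main}
  Let~$f$ be as in Theorem~\ref{thm:ramification}, and put $\rho \coloneqq \resit(f)$.
  Let $i \ge q$ be an integer with $i \equiv q \pmod{p}$, and let $g(z) = z(1 + bz^i + \cdots)$ be a power series in~$\K[[z]]$ commuting with~$f$.
  Then
  \[
    g^p(z) = z \left( 1 + a \rho b^p z^{pi + q} + \cdots \right).
  \]
\end{main}

\subsection{Proof of Theorem~\ref{thm:ramification}}
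\label{ss:proof-ramification}
For $n = 0$, formula~\eqref{eq:iterates} is~\eqref{eq:f}.
If it holds for~$n$, then the Main Lemma applies with
\[
  g = f^{p^n},
  \quad
  i = q(1 + p + \cdots + p^n),
  \quad \text{and} \quad
  b = \delta_n.
\]
Since $pi + q = q(1 + p + \cdots + p^{n + 1})$ and $a \rho \delta_n^p = \delta_{n + 1}$, we obtain~\eqref{eq:iterates} for $n + 1$.
Thus~\eqref{eq:iterates} holds for all~$n$.
It shows that~$f$ is $q$-ramified if and only if every~$\delta_n$ is nonzero, that is, if and only if $\rho \neq 0$.
\qed

\subsection{Proof of the Main Lemma}
\label{ss:proof-main}
Let~$F$ be given by Proposition~\ref{p:fatou}, and write
\[
  \Delta_g F = P + W,
\]
where~$P$ collects the terms whose degree is divisible by~$p$, and~$W$ the others.
By Lemma~\ref{l:difference}(1), $\ord(P) \ge \ord(\Delta_g F) \ge i - q \ge 0$.
Since $p \ge 3$, Lemma~\ref{l:difference}(2) gives
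\begin{equation}
  \label{eq:negligible}
  \ord(\Delta_f P) \ge i - q + pq > i + q
  \quad \text{and} \quad
  \ord(\Delta_g^{p - 1} P) \ge (p - 1)pi > pi.
\end{equation}

We first find~$W$ to leading order.
As~$f$ and~$g$ commute, Lemma~\ref{l:difference}(1) gives
\[
  \Delta_f (P + W)
  = \Delta_g \Delta_f F
  = \Delta_g (1 - a \rho z^q + \cdots)
  = - qa \rho b \, z^{i + q} + \cdots.
\]
By~\eqref{eq:negligible}, it follows that $\Delta_f W = - qa \rho b \, z^{i + q} + \cdots$.
The series~$W$ is zero or has order not divisible by~$p$, so~\eqref{eq:exact}, applied to~$f$, shows that $\ord(W) \ge i$.
Writing $W = wz^i + \cdots$, we have $\Delta_f W = iaw \, z^{i + q} + \cdots$.
Since $i = q \neq 0$ in~$\K$, we conclude that
\begin{equation}
  \label{eq:W}
  W = - \rho b \, z^i + \cdots.
\end{equation}

Next, we apply Lemma~\ref{l:difference}(1) to~\eqref{eq:W} a total of $p - 1$ times.
By the theorems of Wilson and Fermat,
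\[
  \Delta_g^{p - 1} W
  = - \rho b \cdot (ib)(2ib) \cdots ((p - 1)ib) \, z^{pi} + \cdots
  = \rho b^p z^{pi} + \cdots.
\]
Together with~\eqref{eq:frobenius} and~\eqref{eq:negligible}, this yields
\begin{equation}
  \label{eq:last}
  \Delta_{g^p} F = \Delta_g^{p - 1} (P + W) = \rho b^p z^{pi} + \cdots.
\end{equation}

Finally, $\ord(F) = -q$ is not divisible by~$p$, so~\eqref{eq:exact} and~\eqref{eq:last} imply $i_0(g^p) \ge pi + q$.
Writing $g^p(z) = z(1 + cz^{pi + q} + \cdots)$, Lemma~\ref{l:difference}(1) gives $\Delta_{g^p} F = \frac{c}{a} z^{pi} + \cdots$.
Comparing with~\eqref{eq:last}, we obtain $c = a \rho b^p$.
\qed

\section{Periodic points of $q$-ramified power series}
\label{s:periodic}
Here we deduce Theorem~\ref{thm:bound} from~\eqref{eq:iterates}.
The argument, including the next lemma, is that of Lindahl and Rivera-Letelier, see~\cite[\S2]{LRL16a} and~\cite[\S2]{LRL16b}.
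We include it to keep the paper self-contained.

\begin{lemma}
  \label{l:division}
  Suppose that~$\K$ is a complete ultrametric field.
  \begin{enumerate}
  \item
    If~$g$ in~$\OK[[z]]$ is wildly ramified and $m \ge 1$, then there is~$Q$ in~$\OK[[z]]$ such that $g^m(z) - z = (g(z) - z) Q(z)$ and $Q(0) = m$.
  \item
    If $R = rz^d + \cdots$ in~$\OK[[z]]$ vanishes at distinct nonzero points $\zeta_1, \ldots, \zeta_N$ of~$\mK$, then $|r| \le |\zeta_1 \cdots \zeta_N|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(1), consider the sum of iterates $u \coloneqq z + g + \cdots + g^{m - 1}$, and write $u = \sum_{k \ge 1} u_k z^k$.
  Then $u_1 = m$ and $g^m(z) - z = \Delta_g u$, so we can take
  \[
    Q(z) \coloneqq \sum_{k \ge 1} u_k \sum_{j = 0}^{k - 1} g(z)^j z^{k - 1 - j}.
  \]
  For~(2), write $R = \sum_k r_k z^k$.
  The series $R(z)/(z - \zeta_1) = \sum_k r_k (z^k - \zeta_1^k)/(z - \zeta_1)$ is in~$\OK[[z]]$, vanishes at $\zeta_2, \ldots, \zeta_N$, and is of the form $- (r/\zeta_1) z^d + \cdots$.
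  After~$N$ such divisions we find that $r/(\zeta_1 \cdots \zeta_N)$ is in~$\OK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  We may assume that~$\K$ is complete.
  If~$\zeta$ is fixed, then $|\zeta| \ge |a|$ is trivial when $|\zeta| = 1$, and otherwise follows from Lemma~\ref{l:division}(2) with $R = f(z) - z$.

  Suppose that~$\zeta$ is not fixed.
  We may assume that $\rho \coloneqq \resit(f)$ is nonzero.
  By Lemma~\ref{l:division}(1) and~\eqref{eq:iterates}, for each $n \ge 1$ the series
  \[
    R_n(z) \coloneqq \frac{f^{p^n}(z) - z}{f^{p^{n - 1}}(z) - z}
  \]
  is in~$\OK[[z]]$, and its first nonzero coefficient is $\delta_n / \delta_{n - 1} = (a^p \rho)^{p^{n - 1}}$.
  In particular $|a^p \rho| \le 1$, which settles the case $|\zeta| = 1$.

  Let~$\zeta$ be in~$\mK$, and write its minimal period as~$mp^n$, with $p \nmid m$.
  The series~$Q$ given by Lemma~\ref{l:division}(1) for $g = f^{p^n}$ satisfies $|Q(\zeta)| = |m| = 1$, so $f^{p^n}(\zeta) = \zeta$.
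  Hence $m = 1$ and $n \ge 1$.
  The~$p^n$ points of the orbit of~$\zeta$ are zeros of~$R_n$, and they all have norm~$|\zeta|$, because $|f(\xi)| = |\xi|$ for~$\xi$ in~$\mK$.
  Lemma~\ref{l:division}(2) now gives $|a^p \rho|^{p^{n - 1}} \le |\zeta|^{p^n}$, which is the desired bound.
\end{proof}

\section{Further results and examples}
\label{s:further}
We end with an illustration of the proof of the Main Lemma, and with its extension to large multiplicity.

\begin{example}
  Let $p = 3$ and $f(z) = z + z^2$, so that $q = 1$ and $a = \rho = 1$.
  Here $F = -1/z$ and $\Delta_f F = 1/(1 + z) = 1 - z + \cdots$.
  For
  \[
    g(z) \coloneqq f^3(z) = z(1 + z^4 - z^5 + z^6 + z^7)
  \]
  we have $i = 4$, $b = 1$, and $\Delta_g F = z^3 - z^4 + \cdots$.
  So $P = z^3 + \cdots$ and $W = -z^4 + \cdots$, in agreement with~\eqref{eq:W}.
  Although~$P$ has lower order than~$W$, we have $\ord(\Delta_g^2 P) \ge 27$, whereas $\Delta_g^2 W = z^{12} + \cdots$.
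  Hence $f^9(z) = z(1 + z^{13} + \cdots)$.
\end{example}

Now let $q \ge 1$ be any integer not divisible by~$p$, let~$f$ be of the form~\eqref{eq:f}, and define~$h$ and~$c_m$ as in the proof of Proposition~\ref{p:fatou}.
When $q > p$, the expansion~\eqref{eq:expansion} can have terms of degree less than~$-1$ with no primitive, and the first of them takes over the role of the residue.
If there is a negative multiple~$s$ of~$p$ with $s \ge -q$ and $c_s \neq 0$, take the least such~$s$ and put $\rho \coloneqq c_s$.
Otherwise, put $s \coloneqq 0$ and $\rho \coloneqq \resit(f)$.
In both cases $\ell \coloneqq q + s$ satisfies $1 \le \ell \le q$ and $\ell \equiv q \pmod{p}$.

\begin{prop}
  \label{p:large}
  With this notation, for every $n \ge 0$ we have
  \[
    f^{p^n}(z) = z \left( 1 + a (a^p \rho)^{\frac{p^n - 1}{p - 1}} z^{qp^n + \ell \frac{p^n - 1}{p - 1}} + \cdots \right).
  \]
\end{prop}

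The numbers~$-c_m$, for~$m$ a negative multiple of~$p$, are the generalized indices introduced by Nordqvist in~\cite{Nor21}.
So Proposition~\ref{p:large} recovers~\cite[Theorems~1 and~2, and Corollary~3]{Nor21} for odd~$p$, again without the theorem of Laubie and Sa{\"{\i}}ne.

\begin{proof}
  Let~$F$ be the sum of~$\frac{c_m}{m} z^m$ over those~$m$ with $-q \le m < s$ and $p \nmid m$.
  By the choice of~$s$ we have $hF' = 1 - a c_s z^{\ell} + \cdots$.
  Formula~\eqref{eq:taylor}, whose proof does not use $q < p$, then gives $\Delta_f F = 1 - a \rho z^{\ell} + \cdots$.

  Let $g(z) = z(1 + bz^i + \cdots)$ commute with~$f$, where $i \ge q$ and $i \equiv q \pmod{p}$, and write $\Delta_g F = P + W$ as in~\S\ref{ss:proof-main}.
  The estimates~\eqref{eq:negligible} are unchanged.
  Since $s \le 0$ and $p \mid s$, the steps of~\S\ref{ss:proof-main} give in turn
  \begin{align*}
    \Delta_f W & = - qa \rho b \, z^{i + q + s} + \cdots,
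    &
    W & = - \rho b \, z^{i + s} + \cdots,
    \\
    \Delta_{g^p} F & = \rho b^p z^{pi + s} + \cdots,
    &
    g^p(z) & = z \left( 1 + a \rho b^p z^{pi + \ell} + \cdots \right).
  \end{align*}
  The exponent $pi + \ell$ is again at least~$q$ and congruent to~$q$ modulo~$p$, so the proposition follows by induction on~$n$, taking $g = f^{p^n}$.
\end{proof}

\begin{thebibliography}{KMRR21}

\bibitem[{\'E}ca75]{Eca75}
J.~{\'E}calle.
\newblock Th{\'e}orie it{\'e}rative: introduction {\`a} la th{\'e}orie des invariants holomorphes.
\newblock \emph{J. Math. Pures Appl. (9)}, 54:183--258, 1975.

\bibitem[KK21]{KK21}
K.~Kallal and H.~Kirkpatrick.
\newblock Ramification of wild automorphisms of Laurent series fields.
\newblock \emph{Proc. Amer. Math. Soc.}, 149:991--1009, 2021.

\bibitem[KMRR21]{KMRR}
M.~Klime\v{s}, P.~Marde\v{s}i\'c, G.~Radunovi\'c, and M.~Resman.
\newblock Reading analytic invariants of parabolic diffeomorphisms from their orbits.
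\newblock arXiv:2112.14324.

\bibitem[LN18]{LN18}
K.-O. Lindahl and J.~Nordqvist.
\newblock Geometric location of periodic points of 2-ramified power series.
\newblock \emph{J. Math. Anal. Appl.}, 465:762--794, 2018.

\bibitem[LRL16a]{LRL16a}
K.-O. Lindahl and J.~Rivera-Letelier.
\newblock Optimal cycles in ultrametric dynamics and minimally ramified power series.
\newblock \emph{Compos. Math.}, 152:187--222, 2016.

\bibitem[LRL16b]{LRL16b}
K.-O. Lindahl and J.~Rivera-Letelier.
\newblock Generic parabolic points are isolated in positive characteristic.
\newblock \emph{Nonlinearity}, 29:1596--1621, 2016.

\bibitem[LS98]{LS98}
F.~Laubie and M.~Sa{\"{\i}}ne.
\newblock Ramification of some automorphisms of local fields.
\newblock \emph{J. Number Theory}, 72:174--182, 1998.

\bibitem[Mil06]{Mil06}
J.~Milnor.
\newblock \emph{Dynamics in one complex variable}.
\newblock Annals of Mathematics Studies 160. Princeton University Press, third edition, 2006.

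\bibitem[Nor17]{Nor17}
J.~Nordqvist.
\newblock Characterization of 2-ramified power series.
\newblock \emph{J. Number Theory}, 174:258--273, 2017.

\bibitem[Nor21]{Nor21}
J.~Nordqvist.
\newblock Wildly ramified power series with large multiplicity.
\newblock \emph{J. Number Theory}, 225:174--197, 2021.
\newblock Cited with the numbering of arXiv:1909.10782.

\bibitem[NRL20]{NRL20}
J.~Nordqvist and J.~Rivera-Letelier.
\newblock Residue fixed point index and wildly ramified power series.
\newblock \emph{J. Lond. Math. Soc. (2)}, 102:470--497, 2020.
\newblock Cited with the numbering of arXiv:1904.04494.

\bibitem[RL03]{RL03}
J.~Rivera-Letelier.
\newblock Dynamique des fonctions rationnelles sur des corps locaux.
\newblock \emph{Ast{\'e}risque}, 287:147--230, 2003.

\bibitem[Sen69]{Sen69}
S.~Sen.
\newblock On automorphisms of local fields.
\newblock \emph{Ann. of Math. (2)}, 90:33--46, 1969.

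\end{thebibliography}

\end{document}
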